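\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\hh{\mathfrak{h}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\tX{\widetilde{X}}
\def\tY{\widetilde{Y}}
\def\tC{\widetilde{C}}
\def\RHS{$\mathbb{Q}HS^3$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Delta invariant of curves on rational surfaces]
{Delta invariant of curves on rational surfaces.\\ A proof by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
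Cogolludo-Agust\'{\i}n, L\'aszl\'o, Mart\'{\i}n-Morales and N\'emethi showed that the delta
invariant of a reduced curve on a rational surface singularity equals its kappa invariant, and
they computed both from the embedded resolution graph. We give a short proof of their main theorem,
including the parts that concern non--rational germs. Its hardest step, a duality between minimal
antinef cycles, is reduced to the fact that a sum of two dimensions is non--negative.
\end{abstract}

\maketitle

\section{Introduction}

The delta invariant $\delta(C)$ of a reduced curve germ $(C,0)$ is the codimension of $\cO_{C,0}$
in its normalization. It is an analytic invariant, but if $C$ lies on a rational surface
singularity then the topology of the embedding determines it. The purpose of this note is to
simplify the proof of the precise form of this statement found in \cite{CLMN1}.

\subsection{}\label{ss:notation}
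Let $(X,0)$ be a complex normal surface singularity containing $(C,0)$, and let $\pi:\tX\to X$ be a
good embedded resolution of the pair. Denote by $E=\bigcup_vE_v$ the exceptional curve and by $\tC$
the strict transform of $C$, which is smooth. We write $\cO=\cO_{\tX}$ and $p_g=h^1(\cO)$. Unless
we say otherwise, the link of $(X,0)$ is a rational homology sphere (\RHS), so that every $E_v$ is
isomorphic to $\PP^1$. This is automatic if $(X,0)$ is \emph{rational}, that is, if $p_g=0$.

The lattice $L=\bigoplus_v\ZZ E_v$ carries the negative definite intersection form. Let
$L'\subset L\otimes\QQ$ be its dual, and let $[x]$ be the class of $x\in L'$ in $H=L'/L$. Define the
cycles $Z_K,\ell'_C\in L'$ and the function $\chi$ on $L'$ by
$$(Z_K,E_v)=(E_v,E_v)+2,\qquad (\ell'_C,E_v)=-(\tC,E_v),\qquad \chi(x)=-\tfrac12(x,x-Z_K).$$
The \emph{Lipman cone} is $\cS'=\{x\in L' : (x,E_v)\le 0 \text{ for all } v\}$, and $s_h$ denotes its
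smallest element of class $h\in H$.

Each $x\in L'$ determines a natural line bundle $\cO(x)$ and a value $\hh(x)\in\ZZ_{\ge0}$ of the
equivariant Hilbert function; both are recalled in \ref{ss:hilbert}. The \emph{kappa invariant} of
$C\subset X$ is
$$\kappa_X(C)=\hh(Z_K+\ell'_C).$$

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{CLMN1}}]\label{thm:rational}
Put $h_C=[\ell'_C]$. For a rational germ $(X,0)$ one has
$$\delta(C)=\chi(-\ell'_C)-\chi(s_{-h_C})=\chi(-\ell'_C)-\chi(s_{[Z_K]+h_C})=\kappa_X(C).$$
\end{thm}

\subsection{}
These equalities follow from the main theorem of \cite{CLMN1}, which we prove in full.

\begin{thm}[{\cite[Theorems 1.3 and 4.2]{CLMN1}}]\label{thm:main}
In the notation above, the following hold.
\begin{enumerate}
\item[(1)] When the link of $(X,0)$ is a \RHS,
\begin{gather*}
\chi(-\ell'_C)-\chi(s_{-h_C})=h^1(\cO(\ell'_C))-h^1(\cO(-s_{-h_C})),\\
\kappa_X(C)=\chi(-\ell'_C)-\chi(s_{[Z_K]+h_C})+h^1(\cO(-s_{[Z_K]+h_C})).
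\end{gather*}
\item[(2)] With no hypothesis on the link, $\delta(C)=h^1(\cO(-\tC))-p_g$.
\item[(3)] When $(X,0)$ is rational, so that $p_g=0$,
\begin{enumerate}
\item[(a)] $h^1(\cO(-s_h))=0$ for every $h\in H$;
\item[(b)] $\chi(s_{-h})=\chi(s_{[Z_K]+h})$ for every $h\in H$;
\item[(c)] $h^1(\cO(\ell'_C))=h^1(\cO(-\tC))$.
\end{enumerate}
\end{enumerate}
\end{thm}

\subsection{}
The proof is organized around the function
\begin{equation}\label{eq:e}
e(x):=\hh(x)+h^1(\cO(-x)),
\end{equation}
considered for \emph{all} $x\in L'$, effective or not. One exact sequence shows that $e-\chi$ is
constant on each class. If $(X,0)$ is rational, then $e(s_h)=0$. Since $e\ge0$, the number
$\chi(s_h)$ is then the minimum of $\chi$ on the class $h$. The duality (3b) follows, because $\chi$ is
invariant under $x\mapsto Z_K-x$. Moreover, $\delta(C)$ and $\kappa_X(C)$ are the values of $e$ at
$-\ell'_C$ and $Z_K+\ell'_C$, two points exchanged by this reflection.

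\subsection{}
We know of two earlier proofs of Theorem \ref{thm:rational}. The one in \cite{CLMN2} passes through
periodic constants of multivariable Poincar\'e series, a twisted duality for these series, and the
identities of Campillo, Delgado and Gusein-Zade. The original one \cite{CLMN1} is cohomological,
and it compares with ours as follows.

\medskip
\begin{center}
\small
\begin{tabular}{|c|p{6.9cm}|p{5.6cm}|}\hline
part & in \cite{CLMN1} & here\\ \hline
(1) & generalized Laufer algorithm; Grauert--Riemenschneider vanishing is quoted
    & the zero divisor of a section; the vanishing is proved\\ \hline
(3a) & Lipman's vanishing is quoted & one restriction sequence\\ \hline
(3b) & generalized Laufer algorithm, Serre duality, formal functions, generalized
Grauert--Riemenschneider vanishing, and a new vanishing theorem & the inequality $e\ge0$\\ \hline
\end{tabular}
\end{center}
\medskip

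\noindent
The new vanishing theorem in the last row becomes a consequence (Corollary \ref{cor:van}).
For (2) and (3c) the arguments of \cite{CLMN1} take only a few lines, and we keep them. Our only
inputs are the definitions and the general facts listed in \ref{ss:notation} and
\ref{ss:lattice}--\ref{ss:hilbert}.

\subsection{}
The ingredients have a history. The constancy of $e-\chi$ is a form of the local Riemann--Roch
theorem, see Kato \cite{Kato} and N\'emethi \cite[\S3.1]{NemSQ}; for effective cycles it also appears in
\cite[\S2.5]{CLMN1}. That $s_h$ minimizes $\chi$ on its class, for a rational graph, was proved
combinatorially by N\'emethi \cite[6.6(c)]{NemOSZ} in his work on Heegaard Floer homology. We do
not quote this result, as the inequality $e\ge0$ gives it at once. A way to compute $\delta(C)$ from a
resolution of a rational singularity goes back to Giraud \cite{Giraud}, see
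\cite[Theorem 6.3]{Bondil}. The two vanishing statements of \ref{ss:vanishing} are classical. Our
contribution is the observation that the identity which gives part (1), once it is stated on all of
$L'$, also gives the duality.

\subsection{}
Section \ref{s:prelim} collects the background and proves the vanishing statements. The function $e$
is computed in section \ref{s:RR}, and both theorems are deduced in section \ref{s:main}. Section
\ref{s:more} contains some consequences and an example.

\section{Preliminaries}\label{s:prelim}

\subsection{The lattice and the Lipman cone}\label{ss:lattice}
Cycles are ordered coefficientwise. The definition of $\chi$ gives
\begin{equation}\label{eq:chi}
\chi(Z_K-x)=\chi(x),\qquad \chi(x+E_v)-\chi(x)=1-(x,E_v).
\end{equation}
By negative definiteness the elements of $\cS'$ are effective; in particular $\ell'_C\ge0$. The
elements of $\cS'$ of a given class $h$ form a nonempty set that is stable under coefficientwise minima.
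This is why the smallest one, $s_h$, exists (cf.\ \cite{NemOSZ}).

\subsection{Cohomology on the resolution}\label{ss:coh}
This subsection needs no hypothesis on the link. We regard $\tX$ as a germ along $E$, so that
$H^i(\cG)=(R^i\pi_*\cG)_0$ for a coherent sheaf $\cG$. By normality, $H^0(\cO)=\cO_{X,0}$. By the
general theory of proper maps \cite[Chapter III]{BS}, $H^1(\cG)$ is finite dimensional, and
$H^i(\cG)=0$ for $i>\dim(E\cap\operatorname{Supp}\cG)$. In particular $H^2(\cG)=0$.

Call a divisor $D\ge0$ on $\tX$ \emph{horizontal} if it contains no $E_v$. For such a divisor and any
line bundle $\cL$ we have $H^1(\cL|_D)=0$, and therefore
\begin{equation}\label{eq:onto}
H^1(\cL(-D))\longrightarrow H^1(\cL)\quad\text{is surjective.}
\end{equation}

The exponential sequence gives an exact sequence
$H^1(\cO)\to\operatorname{Pic}(\tX)\to H^2(E,\ZZ)$. Hence
\begin{equation}\label{eq:pic}
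\text{if $p_g=0$, a line bundle on $\tX$ is determined by its degrees on the $E_v$.}
\end{equation}

\subsection{Natural line bundles and the Hilbert function}\label{ss:hilbert}
We follow \cite[\S\S2.2--2.3]{NemSQ}. Let $(Y,0)\to(X,0)$ be the universal abelian cover, and let
$\tilde c:\tY\to\tX$ be its normalized pull--back by $\pi$. For $x\in L'$ the cycle $\tilde c^{\,*}x$ is
integral. Let $\cF(x)\subset\cO_{Y,0}$ be the ideal of the germs whose divisor on $\tY$ is at least
$\tilde c^{\,*}x$. The Galois group $H$ acts on these spaces, and a subscript $[x]$ denotes the
eigenspace of the character $\exp(2\pi\sqrt{-1}\,(x,\cdot))$. The \emph{Hilbert function} is
$$\hh(x)=\dim\,(\cO_{Y,0})_{[x]}/\cF(x)_{[x]}.$$
Clearly $\hh(x)=0$ for $x\le0$.

The map $\ell\mapsto\cO(\ell)$ on $L$ extends uniquely to a homomorphism
$L'\to\operatorname{Pic}(\tX)$, $x\mapsto\cO(x)$. The \emph{natural line bundle} $\cO(x)$ has degree
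$(x,E_v)$ on $E_v$. The sections of $\cO(-x)$ are the meromorphic $[x]$--eigenfunctions on $\tY$ with
divisor at least $\tilde c^{\,*}x$. Such functions are holomorphic on $Y\setminus\{0\}$, hence on
the normal surface $Y$. Thus
\begin{equation}\label{eq:sections}
H^0(\cO(-x))=\cF(x)_{[x]}\qquad\text{for every }x\in L',
\end{equation}
compatibly with the inclusions $\cO(-x-\ell)\subset\cO(-x)$ for effective $\ell\in L$.

\subsection{Two vanishing statements}\label{ss:vanishing}
Part (i) of the next lemma is due to Lipman \cite{Lipman}, and we prove it with the familiar device of
transversal discs (compare \cite{AV}). Part (ii) is a case of Grauert--Riemenschneider vanishing
\cite{GR}. Its proof is the usual induction on cycles \cite{Laufer,Ram}, finished by Nakayama's lemma.
Part (ii) is needed only for non--rational germs, see Remark \ref{rem:noGR}.

\begin{lemma}\label{lem:van}
Let $s\in\cS'$.
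\begin{enumerate}
\item[(i)] If $(X,0)$ is rational, then $h^1(\cO(-s))=0$.
\item[(ii)] Whether or not $(X,0)$ is rational, $h^1(\cO(-Z_K-s))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $D$ be a disjoint union of small discs meeting $E$ transversally at smooth points, with
$-(s,E_v)$ of them on $E_v$. Then $\cO(-s)\cong\cO(D)$ by \eqref{eq:pic}, and $H^1(\cO(D))$ is a
quotient of $H^1(\cO)=0$ by \eqref{eq:onto}.

(ii) Put $\cL=\cO(-Z_K-s)$. A nonzero effective $\ell\in L$ has $(\ell,\ell)<0$, so it contains some $E_v$ with
$(\ell,E_v)<0$. The degree of $\cL(-\ell+E_v)$ on $E_v\cong\PP^1$ is $-2-(s,E_v)-(\ell,E_v)\ge-1$. Hence
$H^1(\cL(-\ell))\to H^1(\cL(-\ell+E_v))$ is surjective. By induction, $H^1(\cL(-\ell))\to H^1(\cL)$ is
surjective for every effective $\ell\in L$.

Now take $f\ne0$ in the maximal ideal of $\cO_{X,0}$, and write its divisor on $\tX$ as $\ell+D$, with
$\ell\in L$ effective and $D$ horizontal. By \eqref{eq:onto} and the previous paragraph, both inclusions
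$f\cL=\cL(-\ell-D)\subset\cL(-\ell)\subset\cL$ induce surjections on $H^1$. So
$f\cdot H^1(\cL)=H^1(\cL)$, and $H^1(\cL)=0$ by Nakayama's lemma.
\end{proof}

\section{The Hilbert function and the Riemann--Roch expression}\label{s:RR}

In this section $(X,0)$ is any germ with \RHS\ link. The next lemma is the only place where the
minimality of $s_h$ in the Lipman cone is used.

\begin{lemma}\label{lem:sh}
For every $h\in H$ one has $\hh(s_h)=0$.
\end{lemma}

\begin{proof}
Let $0\ne g\in(\cO_{Y,0})_h$, and choose $x\le0$ of class $h$. By \eqref{eq:sections}, $g$ is a section of
$\cO(-x)$. Write its zero divisor as $\ell+D$, with $\ell\in L$ effective and $D$ horizontal. Then $g$ is a
section of $\cO(-x-\ell)$ with zero divisor $D$, so $-(x+\ell,E_v)=(D,E_v)\ge0$ for all $v$. Thus $x+\ell$ lies
in $\cS'$ and has class $h$. It follows that $x+\ell\ge s_h$, and $g\in\cF(x+\ell)\subset\cF(s_h)$.
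\end{proof}

\begin{prop}\label{prop:RR}
For every $x\in L'$, with $h=[x]$, the function \eqref{eq:e} satisfies
\begin{equation}\label{eq:RR}
e(x)=\chi(x)-\chi(s_h)+h^1(\cO(-s_h)).
\end{equation}
\end{prop}

\begin{proof}
The restriction $N$ of $\cO(-x)$ to $E_v\cong\PP^1$ has degree $-(x,E_v)$. By \eqref{eq:sections}, the
sequence $0\to\cO(-x-E_v)\to\cO(-x)\to N\to0$ yields the exact sequence
$$0\to\frac{\cF(x)_h}{\cF(x+E_v)_h}\to H^0(N)\to H^1(\cO(-x-E_v))\to H^1(\cO(-x))\to H^1(N)\to0.$$
Its first term has dimension $\hh(x+E_v)-\hh(x)$. Counting dimensions and using \eqref{eq:chi}, we get
$$e(x+E_v)-e(x)=h^0(N)-h^1(N)=1-(x,E_v)=\chi(x+E_v)-\chi(x).$$
This holds for all $x$ and $v$, and the $E_v$ generate $L$. Hence $e-\chi$ is constant on the class $h$. By
Lemma \ref{lem:sh}, its value at $s_h$ is $h^1(\cO(-s_h))-\chi(s_h)$.
\end{proof}

\section{Proof of the Main Theorem}\label{s:main}

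\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Since $-\ell'_C\le0$, we have $e(-\ell'_C)=h^1(\cO(\ell'_C))$. Since $\ell'_C\in\cS'$, Lemma
\ref{lem:van}(ii) gives $e(Z_K+\ell'_C)=\kappa_X(C)$. As $\chi(Z_K+\ell'_C)=\chi(-\ell'_C)$, the two
formulae are \eqref{eq:RR} for $x=-\ell'_C$ and for $x=Z_K+\ell'_C$.

\smallskip
(2) The divisor $\tC$ is horizontal, so restriction to it gives the exact sequence
$$\cO_{X,0}\to H^0(\cO_{\tC})\to H^1(\cO(-\tC))\to H^1(\cO)\to0.$$
Here $H^0(\cO_{\tC})$ is the normalization of $\cO_{C,0}$, and the image of the first map is
$\cO_{C,0}$. Hence $h^1(\cO(-\tC))=\delta(C)+p_g$.

\smallskip
(3) Part (a) is a case of Lemma \ref{lem:van}(i). Part (c) holds because $\cO(\ell'_C)\cong\cO(-\tC)$ by
\eqref{eq:pic}. For (b), note that \eqref{eq:RR} and (a) give
\begin{equation}\label{eq:pos}
\chi(x)-\chi(s_{[x]})=e(x)\ge0\qquad\text{for all }x\in L'.
\end{equation}
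In other words,
\begin{equation}\label{eq:min}
\chi(s_h)=\min\{\chi(x):[x]=h\}\qquad\text{for all }h\in H.
\end{equation}
The map $x\mapsto Z_K-x$ preserves $\chi$ and carries the class $-h$ bijectively onto the class $[Z_K]+h$.
So the minima of $\chi$ on these two classes agree, which is (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
By (2) and (3c), $\delta(C)=h^1(\cO(\ell'_C))$. In view of (3a), the first and the last equality are therefore
the two formulae of (1). The middle one is (3b).
\end{proof}

\begin{rem}\label{rem:noGR}
For rational germs one can do without Lemma \ref{lem:van}(ii). The proof of (3) does not use it, and
\eqref{eq:pos} together with (3b) gives the symmetry
\begin{equation}\label{eq:sym}
e(Z_K-x)=e(x)\qquad\text{for all }x\in L'.
\end{equation}
In particular $h^1(\cO(-Z_K))\le e(Z_K)=e(0)=0$. Since $\cO(-Z_K-\ell'_C)\cong\cO(-Z_K)\otimes\cO(\tC)$,
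we get $h^1(\cO(-Z_K-\ell'_C))=0$ from \eqref{eq:onto}. This is the only case of (ii) that was used.
\end{rem}

\section{Some consequences and an example}\label{s:more}

The first consequence is the vanishing theorem on which the proof in \cite{CLMN1} rests.

\begin{cor}[{\cite[Proposition 4.3]{CLMN1}}]\label{cor:van}
On a rational germ, $h^1(\cO(-Z_K+s_h))=0$ for all $h\in H$.
\end{cor}

\begin{proof}
This dimension is at most $e(Z_K-s_h)$, which equals $e(s_h)=0$ by \eqref{eq:sym} and \eqref{eq:pos}.
\end{proof}

One can also remove the cycles $s_h$ from the formula for the delta invariant.

\begin{cor}\label{cor:max}
On a rational germ, $\ \delta(C)=\kappa_X(C)=\max_{\ell\in L}\,\bigl\{(\tC,\ell)-\chi(\ell)\bigr\}$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:rational} and \eqref{eq:min}, $\delta(C)$ is the maximum over $\ell\in L$ of
$\chi(-\ell'_C)-\chi(\ell-\ell'_C)$. This difference equals
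$-(\ell'_C,\ell)-\chi(\ell)=(\tC,\ell)-\chi(\ell)$.
\end{proof}

The duality (3b) can fail for non--rational germs \cite[Example 4.5]{CLMN1}. Positivity still bounds the
failure.

\begin{cor}
If the link is a \RHS, then for all $h\in H$
$$-h^1(\cO(-s_{[Z_K]+h}))\le\chi(s_{-h})-\chi(s_{[Z_K]+h})\le h^1(\cO(-s_{-h})).$$
\end{cor}

\begin{proof}
By \eqref{eq:RR} and \eqref{eq:chi}, these inequalities say that $e(Z_K-s_{-h})\ge0$ and
$e(Z_K-s_{[Z_K]+h})\ge0$.
\end{proof}

\begin{exam}
Let $X$ be the cone over the rational normal curve of degree $d\ge2$, resolved by a single curve $E$ with
$(E,E)=-d$. Put $E^*=E/d$. Then
$$L'=\ZZ E^*,\qquad Z_K=(d-2)E^*,\qquad \chi(mE^*)=\frac{m(m-d+2)}{2d},$$
and the cycles $s_h$ are the $mE^*$ with $0\le m\le d-1$. The reflection is $m\mapsto d-2-m$. It sends the
minimal cycle $(d-1)E^*$ to $-E^*$, which minimizes $\chi$ on its class but is not effective. So the
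reflection does not permute the cycles $s_h$, and it matters that Proposition \ref{prop:RR} holds on
all of $L'$.

If $C$ consists of $r\ge1$ distinct lines through the vertex, then $(\tC,E)=r$, and Corollary \ref{cor:max} gives
$$\delta(C)=\max_{k\in\ZZ}\Bigl\{k(r-1)-d\,\frac{k(k-1)}2\Bigr\}=\sum_{j\ge0}\max\{0,\,r-1-jd\}.$$
This agrees with a direct count, since in degree $j$ the graded ring of $C$ has dimension $\min\{r,jd+1\}$ and its
normalization has dimension $r$.
\end{exam}

\begin{thebibliography}{99}

\bibitem{AV}
M.~Artin and J.-L.~Verdier, \emph{Reflexive modules over rational double points},
Math. Ann. \textbf{270} (1985), 79--82.

\bibitem{BS}
C.~B\u{a}nic\u{a} and O.~St\u{a}n\u{a}\c{s}il\u{a}, \emph{Algebraic methods in the global theory of
complex spaces}, Wiley, 1976.

\bibitem{Bondil}
R.~Bondil, \emph{Fine polar invariants of minimal singularities of surface}, arXiv:math/0401434.

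\bibitem{CLMN1}
J.~I.~Cogolludo-Agust\'{\i}n, T.~L\'aszl\'o, J.~Mart\'{\i}n-Morales and A.~N\'emethi,
\emph{Delta invariant of curves on rational surfaces I. The analytic approach}, arXiv:1911.07539.
Statement numbers refer to the version of November 2019.

\bibitem{CLMN2}
J.~I.~Cogolludo-Agust\'{\i}n, T.~L\'aszl\'o, J.~Mart\'{\i}n-Morales and A.~N\'emethi,
\emph{The delta invariant of curves on rational surfaces II: Poincar\'e series and topological aspects},
arXiv:2003.07110. See also their \emph{Duality for Poincar\'e series of surfaces and delta invariant of
curves}, Res. Math. Sci. \textbf{11} (2024), article 47.

\bibitem{Giraud}
J.~Giraud, \emph{Improvement of Grauert--Riemenschneider's theorem for a normal surface},
Ann. Inst. Fourier \textbf{32} (1982), no.~4, 13--23.

\bibitem{GR}
H.~Grauert and O.~Riemenschneider, \emph{Verschwindungss\"atze f\"ur analytische Kohomologiegruppen auf
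komplexen R\"aumen}, Invent. Math. \textbf{11} (1970), 263--292.

\bibitem{Kato}
M.~Kato, \emph{Riemann--Roch theorem for strongly pseudoconvex manifolds of dimension 2},
Math. Ann. \textbf{222} (1976), 243--250.

\bibitem{Laufer}
H.~B.~Laufer, \emph{On rational singularities}, Amer. J. Math. \textbf{94} (1972), 597--608.

\bibitem{Lipman}
J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique
factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem{NemOSZ}
A.~N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3--manifolds},
Geom. Topol. \textbf{9} (2005), 991--1042.

\bibitem{NemSQ}
A.~N\'emethi, \emph{The cohomology of line bundles of splice-quotient singularities},
Adv. Math. \textbf{229} (2012), 2503--2524. Section numbers refer to arXiv:0810.4129.

\bibitem{Ram}
C.~P.~Ramanujam, \emph{Remarks on the Kodaira vanishing theorem},
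J. Indian Math. Soc. \textbf{36} (1972), 41--51.

\end{thebibliography}

\end{document}
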